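\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
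\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title[Random Least Common Multiples via a Single Random Walk]
{Functional Limit Theorems for Random Least Common Multiples via a Single Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keep each positive integer independently with probability $\theta\in(0,1)$, and write $L_n$ for the least common multiple of the kept integers up to $n$. Wang, Yang and Zhou recently obtained functional large and moderate deviation principles and a Strassen-type law of the iterated logarithm for $t\mapsto\log L_{\floor{nt}}$. We give a short proof of all three theorems. Each prime receives a geometric mark, and the marks are independent and do not depend on $n$. Up to negligible errors, the process is then a fixed linear image of the random walk that counts the marks. The two deviation principles follow by contraction from the classical ones for bounded i.i.d.\ vectors, and the law of the iterated logarithm follows by the Borel--Cantelli lemmas.
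\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\theta\in(0,1)$ and an i.i.d.\ sequence $(\xi_j)_{j\ge1}$ with $\Prob(\xi_j=1)=\theta=1-\Prob(\xi_j=0)$. For $n\ge0$, put
\[
 L_n:=\operatorname{lcm}\{1\le j\le n:\xi_j=1\},
 \qquad \operatorname{lcm}\varnothing:=1.
\]
The weak law of large numbers for $\log L_n$ is due to Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui \cite{CRSZ}. The strong law and a functional central limit theorem are due to Alsmeyer, Kabluchko and Marynych \cite{AKM}. Wang, Yang and Zhou \cite{WYZ} then proved a large deviation principle (LDP), a moderate deviation principle (MDP) and a law of the iterated logarithm (LIL) in the sense of Strassen \cite{Strassen} for the path
\[
 t\mapsto\log L_{\floor{nt}},\qquad 0\le t\le1.
\]
See \cite{BMR,BIM} for least common multiples of uniform samples, and \cite{WYZmem} for a model with memory.

Our aim is a simpler proof of the three theorems of \cite{WYZ}, with the same hypotheses and conclusions. The original proof works with a triangular array of non-identically distributed processes. It needs finite-dimensional cumulant limits and two exponential equicontinuity estimates, one of which rests on Talagrand's inequality. It identifies the LDP rate by duality and compactness. For the LIL it adds a block interpolation estimate and a second MDP for lacunary blocks. We replace the array by one i.i.d.\ sequence, which lets us start from Mogulskii's theorems for ordinary random walks and omit these steps.

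Several ingredients come from earlier work. The splitting of the primes at $\sqrt n$ is from \cite{AKM}, where the Gaussian limit is also written as a series of Brownian motions evaluated at the times $t/k$. Geometric marks, constructed separately for each $n$, appear in \cite{WYZ}. So do the tail extension \eqref{eq:lift} and, in an equivalent form, the vectors $e_t$ of Section~\ref{sec:rates}. Sorting integers by their largest prime factor is a familiar device for random multiplicative functions. Our maximal estimate is a version of an inequality of Marcus and Zinn \cite{MZ}. The passage from the MDP to the LIL follows the usual derivation of Strassen's law from Schilder's theorem \cite[Section~1.4]{DS}. What we add is the choice of marks for all $n$ at once and the resulting reduction to a random walk.

Section~\ref{sec:main} contains the statements, an outline and the classical results that we quote. Section~\ref{sec:rates} writes both rate functions as contractions under one map. Sections~\ref{sec:marks} and~\ref{sec:walk} carry out the reduction, and Sections~\ref{sec:LDP}--\ref{sec:LIL} deduce the theorems. The maximal estimate is proved in Appendix~\ref{sec:appendix}.

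\section{Main results}\label{sec:main}

The theorems below are Theorems~2.1, 2.3 and~2.5 of \cite{WYZ}. Large deviation terminology is that of \cite{DZ}. We write $\norm{\cdot}$ for the uniform norm and $\dist$ for the associated distance. The space $C[0,1]$ carries this norm, and $D[0,1]$ carries the Skorokhod $J_1$-topology. A hat denotes polygonal interpolation at the points $j/n$.

\subsection{Large deviation principle}

Put $q:=1-\theta$ and $\pi_k:=\theta q^{k-1}$, and let $G$ be a random variable with $\Prob(G=k)=\pi_k$, $k\ge1$. For $0<x\le1$, put $m(x):=\floor{1/x}$. Let $\cA$ consist of the measurable families $a=(a_k(x))_{k\ge0}$ such that, for almost every $x$, the sequence $a(x)$ is a probability vector supported on $\{0,\dots,m(x)\}$. With $0\log0=0$, define
\begin{align*}
 \cR_\theta(a)&:=\int_0^1\bigg[\sum_{k=1}^{m(x)}a_k(x)\log\frac{a_k(x)}{\pi_k}
 +a_0(x)\log\frac{a_0(x)}{q^{m(x)}}\bigg]\dd x,\\
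 (\cT a)(t)&:=\sum_{k\ge1}\int_0^{t/k}a_k(x)\dd x,\\
 I_\theta(f)&:=\inf\{\cR_\theta(a):a\in\cA,\ \cT a=f\},
\end{align*}
where $\inf\varnothing=\infty$. Set $X_n(t):=n^{-1}\log L_{\floor{nt}}$ and $v_n:=n/\log n$.

\begin{theorem}\label{thm:LDP}
In $C[0,1]$, the processes $\widehat X_n$ obey the LDP with speed $v_n$ and good rate function $I_\theta$. The same holds for $X_n$ in $D[0,1]$, with $I_\theta=\infty$ outside $C[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:LDP}
The variables $n^{-1}\log L_n$ obey the LDP with speed $v_n$, and the rate is the Legendre transform of
\[
 \Lambda_\theta(\lambda):=\sum_{j\ge1}\frac{\log(q^j+(1-q^j)e^\lambda)}{j(j+1)}.
\]
\end{corollary}

\subsection{Moderate deviation principle}

Let $\cH_\theta$ be the reproducing kernel Hilbert space (RKHS) of
\[
 C_\theta(s,t):=\int_0^1\Cov\big(\1_{\{xG\le s\}},\1_{\{xG\le t\}}\big)\dd x,
 \qquad 0\le s,t\le1.
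\]
Put $J_\theta(f):=\frac12\norm{f}_{\cH_\theta}^2$ on $\cH_\theta$ and $J_\theta:=\infty$ elsewhere. Given a sequence with
\begin{equation}\label{eq:scale}
 b_n\to\infty,\qquad b_n/\sqrt{v_n}\to0,
\end{equation}
set
\[
 Y_n(t):=\frac{\log L_{\floor{nt}}-\E\log L_{\floor{nt}}}{b_n\sqrt{n\log n}}.
\]

\begin{theorem}\label{thm:MDP}
Assume \eqref{eq:scale}. Then $\widehat Y_n$ in $C[0,1]$, and $Y_n$ in $D[0,1]$, obey the LDP with speed $b_n^2$ and good rate function $J_\theta$.
\end{theorem}

\begin{corollary}\label{cor:MDP}
Assume \eqref{eq:scale}, and put $\sigma_\theta^2:=C_\theta(1,1)$. Then $Y_n(1)$ obeys the LDP with speed $b_n^2$ and rate $y^2/(2\sigma_\theta^2)$.
\end{corollary}

\subsection{The law of the iterated logarithm}

For $n\ge3$, let $\Xi_n$ be the process $Y_n$ with $b_n=\sqrt{2\log\log n}$. Let $\cK_\theta$ be the closed unit ball of $\cH_\theta$.

\begin{theorem}\label{thm:LIL}
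With probability one, $(\widehat\Xi_n)$ is relatively compact in $C[0,1]$ and has cluster set $\cK_\theta$, and $(\Xi_n)$ has the same cluster set in $D[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:LIL}
Almost surely, for every continuous linear functional $\ell$ on $C[0,1]$, the upper and lower limits of $\ell(\widehat\Xi_n)$ are $\pm\max_{\cK_\theta}\ell$. For $\Xi_n(1)$ they are $\pm\sigma_\theta$.
\end{corollary}

\subsection{Proof strategies}

Throughout, $p$ is a prime, $p_1<p_2<\cdots$ are all the primes, and $\Pi(y)$ counts the primes up to $y$. We construct i.i.d.\ copies $G_p$ of $G$ such that
\[
 \log L_{\floor u}=\sum_{k\ge1}\ \sum_{p\le u/k}\log p\,\1_{\{G_p=k\}}+O(\sqrt u).
\]
Apart from the slowly varying weight $\log p$, the inner sum is the $k$th coordinate of a random walk with steps $(\1_{\{G_p=k\}})_{k\ge1}$, stopped after $\Pi(u/k)$ steps. The rescaled process is therefore close to the image of the rescaled walk under the map
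\[
 (\phi_k)_{k\ge1}\longmapsto\sum_{k\ge1}\phi_k(t/k).
\]
Two errors have to be controlled. The weights and the spacing of the primes are handled by a deterministic lemma. The terms with $k>K$ involve only primes $p\le n/K$. They are bounded trivially for the LDP, and by a sub-Gaussian maximal estimate for the MDP. The same estimate serves for the LIL.

\subsection{Classical tools}

From number theory we use the prime number theorem $\Pi(y)\sim y/\log y$ and Chebyshev's bound $\sum_{p\le y}\log p\le2y$; see \cite[Chapter~XXII]{HW}. From large deviation theory we use the contraction principle, the invariance of an LDP under exponential equivalence \cite[Theorems~4.2.1 and~4.2.13]{DZ}, and the following three results. All speeds tend to infinity.

\smallskip
\noindent\textbf{(A) Random walks} (Mogulskii \cite{Mog}; see also \cite[Section~5.1]{DZ} for (A1) and \cite{Dembo,HL} for (A2)).
Let $\eta,\eta_1,\eta_2,\dots$ be bounded i.i.d.\ vectors in $\R^K$ with invertible covariance matrix. Let $\Sigma_N$ be the polygonal path with $\Sigma_N(i/N)=\eta_1+\dots+\eta_i$ for $0\le i\le N$, and let $N=N_n\to\infty$. Each of the following sequences obeys the LDP in the uniform norm, in the space of continuous paths starting at $0$. The rate is good, and equals $\int_0^1\Psi(\phi'(x))\dd x$ for absolutely continuous $\phi$ and $\infty$ otherwise.
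\begin{itemize}
\item[(A1)] $\Sigma_N/N$, with speed $N$ and
\[
 \Psi(z)=\sup_\lambda\{\ip\lambda z-\log\E e^{\ip\lambda\eta}\}.
\]
\item[(A2)] $(\Sigma_N-\E\Sigma_N)/(b_n\sqrt N)$, where $b_n\to\infty$ and $b_n/\sqrt N\to0$, with speed $b_n^2$ and
\[
 \Psi(z)=\sup_\lambda\{\ip\lambda z-\tfrac12\Var\ip\lambda\eta\}.
\]
\end{itemize}
The usual statement has $N_n=n$. It implies the one above, because a failure of an LDP bound would persist along a subsequence on which $N_n$ is strictly increasing.

\smallskip
\noindent\textbf{(B) Products} (Dawson--G\"artner \cite[Theorem~4.6.1]{DZ}).
Consider random elements of a countable product of Polish spaces. If, for each $K$, their first $K$ coordinates obey the LDP with a common speed and good rate $\cI_K$, then the elements themselves obey it with good rate $\sup_K\cI_K$.

\smallskip
\noindent\textbf{(C) Approximate contraction} \cite[Theorem~4.2.23]{DZ}.
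Let $W_n$ obey the LDP in a Polish space with speed $s_n$ and good rate $\cI$. Let $T_K$ be continuous maps into a separable Banach space that converge to a measurable map $T$, uniformly on every level set $\{\cI\le\alpha\}$. If random elements $F_n$ satisfy
\[
 \lim_{K\to\infty}\limsup_{n\to\infty}\frac1{s_n}\log\Prob(\norm{F_n-T_KW_n}>\eps)=-\infty
 \qquad(\eps>0),
\]
then they obey the LDP with speed $s_n$ and good rate $f\mapsto\inf\{\cI(\phi):T\phi=f\}$.

\section{Structure of the rate functions}\label{sec:rates}

Let $C_0:=\{g\in C[0,1]:g(0)=0\}$, and give $\X:=C_0^{\N}$ the product topology. The maps
\[
 (T_K\phi)(t):=\sum_{k\le K}\phi_k(t/k),\qquad 0\le t\le1,
\]
are continuous from $\X$ to $C[0,1]$. Let $T\phi$ be their uniform limit when it exists, and $0$ otherwise. Then $T$ is measurable.

For $z\in\R^{\N}$, let $H_K(z)$ and $Q_K(z)$ be the functions $\Psi$ of (A1) and (A2) for the step $\eta=(\1_{\{G=k\}})_{k\le K}$, evaluated at $(z_1,\dots,z_K)$. Both are nonnegative. Both increase with $K$, as one sees by taking $\lambda_{K+1}=0$. Denote their limits by $H(z)$ and $Q(z)$. If all coordinates of $\phi\in\X$ are absolutely continuous, put
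\[
 \cE(\phi):=\int_0^1H(\phi'(x))\dd x,\qquad
 \cQ(\phi):=\int_0^1Q(\phi'(x))\dd x.
\]
Otherwise put $\cE(\phi)=\cQ(\phi)=\infty$.

\subsection{The LDP rate}

\begin{proposition}\label{prop:I}
The maps $T_K$ converge to $T$ uniformly on $\{\cE<\infty\}$, and $I_\theta(f)=\inf\{\cE(\phi):T\phi=f\}$.
\end{proposition}

\begin{proof}
The Cram\'er transform of a multinomial step is a relative entropy. That is, with $r:=1-\sum_{k\le K}z_k$,
\begin{equation}\label{eq:HK}
 H_K(z)=\sum_{k\le K}z_k\log\frac{z_k}{\pi_k}+r\log\frac r{q^K}
\end{equation}
if $z_1,\dots,z_K,r\ge0$, and $H_K(z)=\infty$ otherwise. So the integrand of $\cR_\theta(a)$ is $H_{m(x)}(a_1(x),a_2(x),\dots)$.

Suppose that $\cE(\phi)<\infty$. Then $\phi_k'\ge0$ and $\sum_k\phi_k'\le1$ almost everywhere, whence
\[
 0\le\sum_{k>K}\phi_k(t/k)\le\sum_k\phi_k(1/K)\le1/K.
\]
This is the uniform convergence. Define $a\in\cA$ by $a_k(x)=\phi_k'(x)$ for $1\le k\le m(x)$, giving the remaining mass to $a_0(x)$. Since $x\le t/k$ implies $k\le m(x)$, we have $\cT a=T\phi$. Since $H_{m(x)}\le H$, we have $\cR_\theta(a)\le\cE(\phi)$.

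Conversely, let $\cR_\theta(a)<\infty$, and define $\phi\in\X$ by
\begin{equation}\label{eq:lift}
 \phi_k'(x):=\begin{cases}a_k(x),&k\le m(x),\\
 a_0(x)\pi_k/q^{m(x)},&k>m(x).\end{cases}
\end{equation}
Take $z=\phi'(x)$ and $K\ge m(x)$ in \eqref{eq:HK}. The ratios $z_k/\pi_k$ for $m(x)<k\le K$, and the ratio $r/q^K$, all equal $a_0(x)/q^{m(x)}$. Their numerators add up to $a_0(x)$. Hence $H_K(z)=H_{m(x)}(z)$, and so $\cE(\phi)=\cR_\theta(a)$. As before, $T\phi=\cT a$.
\end{proof}

\subsection{The MDP rate}

\begin{proposition}\label{prop:J}
The maps $T_K$ converge to $T$ uniformly on each level set of $\cQ$, and $J_\theta(f)=\inf\{\cQ(\phi):T\phi=f\}$.
\end{proposition}

\begin{proof}
Let $\zeta$ equal $z_G/\pi_G$ if $G\le K$, and $-q^{-K}\sum_{k\le K}z_k$ if $G>K$. Then $\E\zeta=0$ and $\sum_{k\le K}\lambda_kz_k=\Cov(\ip\lambda\eta,\zeta)$. Moreover, $\zeta$ is itself of the form $\ip\lambda\eta+\text{constant}$. Completing the square gives
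\[
 2Q_K(z)=\E\zeta^2=\sum_{k\le K}\frac{z_k^2}{\pi_k}+q^{-K}\Big(\sum_{k\le K}z_k\Big)^2.
\]
Suppose that $\sum_kz_k^2/\pi_k<\infty$, so that $\sum_k|z_k|<\infty$. If $\sum_kz_k\ne0$, the last term tends to infinity. If $\sum_kz_k=0$, the Cauchy--Schwarz inequality bounds it by $\sum_{k>K}z_k^2/\pi_k$, which tends to $0$. Thus $Q(z)=\frac12\sum_kz_k^2/\pi_k$ when this series converges and $\sum_kz_k=0$, and $Q(z)=\infty$ otherwise.

Let $\mathcal L$ be the closed subspace of $L^2([0,1]\times\N,\mathrm{Leb}\otimes\pi)$ on which $\E h(x,G)=0$ for almost every $x$. We have shown that $\cQ(\phi)<\infty$ exactly when $\phi_k(x)=\pi_k\int_0^xh(y,k)\dd y$ for some $h\in\mathcal L$, and that then $\cQ(\phi)=\frac12\norm h_2^2$. In this case $\norm{\phi_k}\le\sqrt{\pi_k}\,\norm h_2$, which is summable in $k$. This gives the uniform convergence. Furthermore,
\[
 (T\phi)(t)=\ip h{e_t},\qquad
 e_t(x,k):=\1_{\{xk\le t\}}-\Prob(xG\le t),
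\]
where $e_t\in\mathcal L$ and $\ip{e_s}{e_t}=C_\theta(s,t)$.

Norm each function $t\mapsto\ip h{e_t}$ by the least $\norm h_2$ among the $h\in\mathcal L$ that represent it. These functions form a Hilbert space isometric to the closed span of the $e_t$. In it, $e_t$ corresponds to $C_\theta(t,\cdot)$, which reproduces evaluation at $t$. By uniqueness of the RKHS \cite{Aronszajn}, this space is $\cH_\theta$, and the formula for $J_\theta$ follows.
\end{proof}

\section{Arithmetic reduction and geometric marks}\label{sec:marks}

For a prime $p$ and $k\ge1$, put
\[
 j(p,k):=\begin{cases}kp,&k<p,\\ p^k,&k\ge p,\end{cases}
 \qquad
 G_p:=\min\{k\ge1:\xi_{j(p,k)}=1\}.
\]
The integer $j(p,k)$ has largest prime factor $p$ and is strictly increasing in $k$. So all these integers are distinct, and \emph{the marks $G_p$ are i.i.d.\ copies of $G$}. Define, for $u\ge0$,
\[
 S(u):=\sum_p\log p\,\1_{\{pG_p\le u\}},\qquad
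 \overline S(u):=S(u)-\E S(u).
\]

\begin{lemma}\label{lem:marks}
There is an absolute constant $C$ such that $|\log L_{\floor u}-S(u)|\le C\sqrt u$ for all $u\ge0$.
\end{lemma}

\begin{proof}
Both terms vanish for $u<1$, so let $u\ge1$. A prime $p>\sqrt u$ divides $L_{\floor u}$ at most once, and it does so exactly when $\xi_{kp}=1$ for some $k\le u/p$. Such $k$ are smaller than $p$, so the condition says that $pG_p\le u$. Hence $p$ contributes equally to $\log L_{\floor u}$ and $S(u)$. A prime $p\le\sqrt u$ contributes between $0$ and $\log u$ to each. The difference is therefore at most $\Pi(\sqrt u)\log u=O(\sqrt u)$.
\end{proof}

Since $0\le\log L_j-\log L_{j-1}\le\log j$, interpolation changes $\log L_{\floor{nt}}$ by at most $\log n$. Together with Lemma~\ref{lem:marks} and its expectation, this gives
\begin{equation}\label{eq:approx}
 X_n(t),\ \widehat X_n(t)=\frac{S(nt)}n+o(1),\qquad
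 Y_n(t),\ \widehat Y_n(t)=\frac{\overline S(nt)}{b_n\sqrt{n\log n}}+o(1).
\end{equation}
Each $o(1)$ here is bounded, uniformly in $t\in[0,1]$, by a nonrandom sequence tending to zero.

\section{Prime sums and the random walk}\label{sec:walk}

Let $n\ge2$ and $N:=\Pi(n)$. Define $M_n=(M_{n,k})_{k\ge1}\in\X$ by polygonal interpolation of
\[
 M_{n,k}(i/N):=\#\{l\le i:G_{p_l}=k\},\qquad 0\le i\le N,
\]
and put
\[
 U_n:=\frac{M_n}{v_n},\qquad V_n:=\frac{M_n-\E M_n}{b_n\sqrt{v_n}}.
\]

\begin{lemma}\label{lem:walk}
In $\X$, the sequence $U_n$ obeys the LDP with speed $v_n$ and good rate $\cE$. Under \eqref{eq:scale}, the sequence $V_n$ obeys the LDP with speed $b_n^2$ and good rate $\cQ$.
\end{lemma}

\begin{proof}
The first $K$ coordinates of $M_n$ form the walk $\Sigma_N$ of (A) with steps $(\1_{\{G_{p_l}=k\}})_{k\le K}$. Since $N\sim v_n$, we may replace $N$ by $v_n$ in the speed and the normalizations of (A). Indeed, under an LDP with good rate in a normed space, multiplication by constants tending to $1$ gives an exponentially equivalent sequence. Now apply (B) and monotone convergence in $K$.
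\end{proof}

The primes enter through the linear operator
\[
 (P_ng)(x):=\sum_{i\le\Pi(nx)}\frac{\log p_i}{\log n}
 \Big[g\Big(\frac iN\Big)-g\Big(\frac{i-1}N\Big)\Big],
 \qquad g\in C_0,\quad 0\le x\le1.
\]
We apply $P_n$ coordinatewise on $\X$, and apply $T_K$ to the resulting step functions by the same formula as before. By definition,
\[
 (\log n)(P_nM_{n,k})(t/k)=\sum_{p\le nt/k}\log p\,\1_{\{G_p=k\}}.
\]
Summing over $k\le K$ gives the exact decomposition
\begin{equation}\label{eq:identity}
 S(nt)=(\log n)(T_KP_nM_n)(t)+R_{n,K}(t),
\end{equation}
where
\[
 R_{n,K}(t):=\sum_{p\le n/K}\log p\,\1_{\{G_p>K,\ pG_p\le nt\}}.
\]

\begin{lemma}\label{lem:P}
For $g\in C_0$ we have $\norm{P_ng}\le2\norm g$. Moreover, $\norm{P_ng-g}\to0$ uniformly on compact subsets of $C_0$.
\end{lemma}

\begin{proof}
Put $\rho_n(x):=\Pi(nx)/N$. By the prime number theorem, $\rho_n(x)\to x$ for each $x\in[0,1]$. The convergence is uniform because $\rho_n$ is monotone. Write $\log p/\log n=\int_0^1\1_{\{p>n^s\}}\dd s$. For fixed $s$ the sum defining $P_ng$ telescopes, so
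\[
 (P_ng)(x)=g(\rho_n(x))-\int_0^1g\big(\rho_n(x\wedge n^{s-1})\big)\dd s.
\]
The first claim follows. A compact subset of $C_0$ has a common bounded modulus of continuity $\omega$. For $g$ in such a set, since $g(0)=0$,
\[
 \norm{P_ng-g}\le\omega\Big(\sup_x|\rho_n(x)-x|\Big)+\int_0^1\omega\big(\rho_n(n^{s-1})\big)\dd s.
\]
The right-hand side tends to zero by dominated convergence.
\end{proof}

Consequently, $P_n$ can be inserted in (C) at no cost.

\begin{proposition}\label{prop:transfer}
Let $W_n$ obey the LDP in $\X$ with speed $s_n$ and good rate $\cI$, and let $T_K\to T$ uniformly on each level set of $\cI$. Suppose that random elements $F_n$ of $C[0,1]$ satisfy
\begin{equation}\label{eq:transfer}
 \lim_{K\to\infty}\limsup_{n\to\infty}\frac1{s_n}\log\Prob(\norm{F_n-T_KP_nW_n}>\eps)=-\infty
 \qquad(\eps>0).
\end{equation}
Then $F_n$ obeys the LDP with speed $s_n$ and good rate $f\mapsto\inf\{\cI(\phi):T\phi=f\}$.
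\end{proposition}

\begin{proof}
Fix $k\ge1$ and $\eps,\alpha>0$. The set $\Gamma:=\{\phi_k:\cI(\phi)\le\alpha\}$ is compact in $C_0$. By Lemma~\ref{lem:P}, for large $n$, every $g\in C_0$ with $\dist(g,\Gamma)<\eps$ satisfies $\norm{P_ng-g}\le4\eps$. The set $\{\phi:\dist(\phi_k,\Gamma)\ge\eps\}$ is closed, and $\cI>\alpha$ on it. The LDP upper bound therefore gives
\[
 \limsup_{n\to\infty}\frac1{s_n}\log\Prob(\norm{P_nW_{n,k}-W_{n,k}}>4\eps)\le-\alpha.
\]
As $\alpha$ is arbitrary, the left-hand side is $-\infty$. A union bound over $k\le K$ shows that \eqref{eq:transfer} remains true with $T_KW_n$ in place of $T_KP_nW_n$. Now (C) applies.
\end{proof}

\section{Proof of the functional LDP}\label{sec:LDP}

Chebyshev's bound gives $0\le R_{n,K}\le2n/K$. Dividing \eqref{eq:identity} by $n$ and using \eqref{eq:approx}, we obtain the nonrandom bound
\[
 \norm{\widehat X_n-T_KP_nU_n}\le2/K+o(1).
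\]
Thus, for $F_n=\widehat X_n$ and $W_n=U_n$, the probability in \eqref{eq:transfer} is zero once $K>2/\eps$ and $n$ is large. Lemma~\ref{lem:walk} and Propositions~\ref{prop:I} and~\ref{prop:transfer} give the LDP for $\widehat X_n$ with good rate $I_\theta$.

The inclusion of $C[0,1]$ in $D[0,1]$ is continuous, so this LDP holds in $D[0,1]$ with $I_\theta=\infty$ outside $C[0,1]$. The Skorokhod distance is at most the uniform distance. Hence $X_n$ and $\widehat X_n$ are exponentially equivalent by \eqref{eq:approx}, and Theorem~\ref{thm:LDP} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:LDP}]
By contraction, $X_n(1)$ has the good convex rate $y\mapsto\inf\{\cR_\theta(a):\int_0^1(1-a_0)\dd x=y\}$. Its Legendre transform is the supremum over $\cA$ of $\lambda\int_0^1(1-a_0)\dd x-\cR_\theta(a)$. For each $x$, the integrand is maximized by taking $a(x)$ proportional to $(q^{m(x)},\pi_1e^\lambda,\dots,\pi_{m(x)}e^\lambda)$. The supremum is therefore
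\[
 \int_0^1\log\big(q^{m(x)}+(1-q^{m(x)})e^\lambda\big)\dd x=\Lambda_\theta(\lambda).
\]
A convex good rate function is the Legendre transform of its Legendre transform.
\end{proof}

\section{Proof of the functional MDP}\label{sec:MDP}

Center \eqref{eq:identity} and divide by $b_n\sqrt{n\log n}$. By \eqref{eq:approx},
\[
 \norm{\widehat Y_n-T_KP_nV_n}\le\frac{\norm{R_{n,K}-\E R_{n,K}}}{b_n\sqrt{n\log n}}+o(1).
\]
Apply Lemma~\ref{lem:max} with $y=\eps b_n/2$, taking $\tau_p=pG_p$ if $G_p>K$ and $\tau_p=\infty$ otherwise. For large $n$ it yields
\[
 \Prob(\norm{\widehat Y_n-T_KP_nV_n}>\eps)\le4\exp(-K\eps^2b_n^2/64).
\]
So \eqref{eq:transfer} holds with $F_n=\widehat Y_n$, $W_n=V_n$ and $s_n=b_n^2$. Lemma~\ref{lem:walk} and Propositions~\ref{prop:J} and~\ref{prop:transfer} give the LDP for $\widehat Y_n$ with good rate $J_\theta$. It passes to $Y_n$ in $D[0,1]$ exactly as in Section~\ref{sec:LDP}. This proves Theorem~\ref{thm:MDP}. \qed

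\smallskip
Corollary~\ref{cor:MDP} follows by contraction, because evaluation at $1$ has norm $\sigma_\theta$ on $\cH_\theta$.

\section{Proof of the functional LIL}\label{sec:LIL}

Take $b_n=\sqrt{2\log\log n}$ and put
\[
 d_n:=b_n\sqrt{n\log n},\qquad Z_n(t):=\overline S(nt)/d_n.
\]
By \eqref{eq:approx}, both $\norm{\Xi_n-Z_n}$ and $\norm{\widehat\Xi_n-Z_n}$ are bounded by a nonrandom null sequence. The ball $\cK_\theta=\{J_\theta\le1/2\}$ is compact in $C[0,1]$, since $J_\theta$ is good.

\subsection{Upper cluster set inclusion}

Fix $\eps>0$. As $\cK_\theta$ is bounded and equicontinuous, there is $r\in(1,2)$ such that
\begin{equation}\label{eq:dilation}
 |cf(st)-f(t)|\le\eps
 \qquad\text{for }f\in\cK_\theta,\quad t\in[0,1],\quad c,s^{-1}\in[1,r].
\end{equation}
A good rate function attains its infimum on each nonempty closed set. So the infimum of $J_\theta$ on $\{f:\dist(f,\cK_\theta)\ge\eps\}$ exceeds $1/2$. By Theorem~\ref{thm:MDP}, there is $\gamma>1$ such that, for large $n$,
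\[
 \Prob\big(\dist(\widehat\Xi_n,\cK_\theta)\ge\eps\big)\le e^{-\gamma b_n^2/2}=(\log n)^{-\gamma}.
\]
This is summable along $n_j:=\floor{r^{j/2}}$. Hence, almost surely, for all large $j$ there is $f_j\in\cK_\theta$ with $\norm{Z_{n_j}-f_j}\le2\eps$.

For $n_{j-1}<n\le n_j$ we have the identity
\[
 Z_n(t)=cZ_{n_j}(st),\qquad c:=d_{n_j}/d_n,\quad s:=n/n_j.
\]
If $j$ is large, then $c,s^{-1}\in[1,r]$, and \eqref{eq:dilation} gives $\norm{Z_n-f_j}\le2c\eps+\eps\le5\eps$. Letting $\eps\downarrow0$ along a sequence, we conclude that
\begin{equation}\label{eq:upper}
 \dist(\widehat\Xi_n,\cK_\theta)\to0\qquad\text{almost surely}.
\end{equation}

\subsection{Lower cluster set inclusion}

Fix $\eps>0$ and $f$ with $\norm f_{\cH_\theta}<1$. Choose an integer $K\ge2$ with $K\eps^2\ge16$, and now let $n_j:=K^j$. Define
\[
 B_j(t):=\frac1{d_{n_j}}\sum_{n_{j-1}<p\le n_j}\log p\,
 \big(\1_{\{pG_p\le n_jt\}}-\Prob(pG_p\le n_jt)\big).
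\]
These processes depend on disjoint sets of marks, so they are independent. The difference $Z_{n_j}-B_j$ is the same sum over $p\le n_j/K$. Lemma~\ref{lem:max}, with $\tau_p=pG_p$ and $y=\eps b_{n_j}$, gives
\begin{equation}\label{eq:old}
 \Prob(\norm{Z_{n_j}-B_j}>\eps)\le4e^{-b_{n_j}^2}=4(\log n_j)^{-2}.
\end{equation}
Since $J_\theta(f)<1/2$, the lower bound in Theorem~\ref{thm:MDP} gives, for large $j$,
\[
 \Prob(\norm{Z_{n_j}-f}<\eps)\ge\Prob(\norm{\widehat\Xi_{n_j}-f}<\eps/2)
 \ge e^{-b_{n_j}^2/2}=(\log n_j)^{-1}.
\]
As $\log n_j=j\log K$, the last two displays imply $\sum_j\Prob(\norm{B_j-f}<2\eps)=\infty$. By the second Borel--Cantelli lemma, almost surely $\norm{B_j-f}<2\eps$ infinitely often. By \eqref{eq:old} and the first lemma, almost surely $\norm{Z_{n_j}-B_j}\le\eps$ eventually. Hence $\norm{Z_n-f}<3\eps$ for infinitely many $n$, almost surely.

Apply this to all rational $\eps>0$ and to countably many $f$ with $\norm f_{\cH_\theta}<1$ that are uniformly dense in $\cK_\theta$. Cluster sets are closed, so almost surely every point of $\cK_\theta$ is a cluster point of $(\widehat\Xi_n)$.

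\subsection{Completion of the LIL proof}

By \eqref{eq:upper} and the compactness of $\cK_\theta$, every subsequence of $(\widehat\Xi_n)$ has a further subsequence converging uniformly to a point of $\cK_\theta$. The processes $\Xi_n$ converge to the same point along that subsequence, uniformly and hence in $J_1$. Together with the lower inclusion, this proves Theorem~\ref{thm:LIL}. \qed

\smallskip
For Corollary~\ref{cor:LIL}, note that the cluster set of $\ell(\widehat\Xi_n)$ is the symmetric interval $\ell(\cK_\theta)$. For evaluation at $1$, this interval is $[-\sigma_\theta,\sigma_\theta]$.

\appendix

\section{A maximal estimate for weighted threshold processes}\label{sec:appendix}

The following bound is obtained by symmetrization, as in \cite{MZ}. The same ordering of thresholds is used to bound an expectation in \cite[Appendix~A]{WYZ}.

\begin{lemma}\label{lem:max}
Let $n\ge2$ and $K\ge1$. Let $\tau_p$, $p\le n/K$, be independent random variables with values in $[0,\infty]$, and put
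\[
 \Delta:=\sup_{0\le u<\infty}\bigg|\sum_{p\le n/K}\log p\,\big(\1_{\{\tau_p\le u\}}-\Prob(\tau_p\le u)\big)\bigg|.
\]
Then $\Prob(\Delta>y\sqrt{n\log n})\le4e^{-Ky^2/16}$ for all $y>0$.
\end{lemma}

\begin{proof}
All sums and products are over $p\le n/K$. Chebyshev's bound gives
\[
 \sum(\log p)^2\le w:=2n(\log n)/K.
\]
Let $(\tau_p')$ be an independent copy of $(\tau_p)$, and let $(\sigma_p)$ be independent uniform signs, independent of both families. Fix $\lambda>0$. By Jensen's inequality and the symmetry between $\tau_p$ and $\tau_p'$,
\[
 \E e^{\lambda\Delta}\le\E\exp\Big(\lambda\sup_u\Big|\sum\sigma_p\log p\,
 \big(\1_{\{\tau_p\le u\}}-\1_{\{\tau_p'\le u\}}\big)\Big|\Big).
\]
By the triangle and Cauchy--Schwarz inequalities, this is at most $\E e^{2\lambda\Delta^*}$, where
\[
 \Delta^*:=\sup_u\Big|\sum\sigma_p\log p\,\1_{\{\tau_p\le u\}}\Big|.
\]
Condition on $(\tau_p)$ and list the primes in nondecreasing order of $\tau_p$. Each sum in $\Delta^*$ is then a partial sum of $\sum\sigma_p\log p$. L\'evy's inequality for independent symmetric summands \cite[Proposition~2.3]{LT} gives
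\[
 \Prob(\Delta^*>x)\le2\,\Prob\Big(\Big|\sum\sigma_p\log p\Big|>x\Big),\qquad x>0.
\]
Therefore
\[
 \E e^{\lambda\Delta}\le2\,\E e^{2\lambda|\sum\sigma_p\log p|}
 \le4\prod\cosh(2\lambda\log p)\le4e^{2\lambda^2w}.
\]
Markov's inequality with $\lambda=x/(4w)$ yields $\Prob(\Delta>x)\le4e^{-x^2/(8w)}$. Take $x=y\sqrt{n\log n}$.
\end{proof}

\end{document}
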